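\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\EEC}{{\rm EEC}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}{\mathfrak{r}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bf Sharp Moment Bounds for Euler Characteristic Curves of Nonstationary Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hermite projection estimator (HPE) estimates the Lipschitz-Killing curvatures of a Gaussian field from the Euler characteristic (EC) curve of a realization. Telschow, Schwartzman, Cheng and Pranav proved that its variance is finite under a moment condition on the number of critical points. We remove this condition, show that it can fail, and determine exactly which moments of the HPE are guaranteed by the hypotheses of the Gaussian kinematic formula alone. On a $D$-dimensional domain these are all moments if $D\le2$, and the moments of order $p\le 9$ if $D=3$, $p\le7$ if $D=4$, and $p\le 20/3$ if $D\ge5$. Under the same hypotheses we prove the conjectured exponential decay of the variance of the EC at level $u$, and find its exact order $|u|^{D-1}e^{-u^2/2}$. Finally, nondegeneracy of the Hessian can be dropped from the finite variance theorem if and only if $D\le5$.
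\end{abstract}

\noindent{\it Keywords:} Random field theory, Lipschitz-Killing curvatures, Euler integral, moments

\section{Introduction}

\paragraph{The Euler characteristic curve}
Let $f$ be a mean zero, variance one Gaussian field on a compact $D$-dimensional manifold $S$. Its EC curve $\chi_f(u)$ is the Euler characteristic of the set $A_f(u)=\{s\in S: f(s)\ge u\}$. Under three standard conditions, recalled as \textbf{(G1)}-\textbf{(G3)} below, the Gaussian kinematic formula (GKF) gives the mean of this curve \citep[Theorem 12.4.2]{AT}:
\begin{equation}\label{eq:GKF}
\EEC(u)=\E[\chi_f(u)]=\L_0\Phi^+(u)+\sum_{d=1}^D\L_d\,\rho_d(u),\qquad
\rho_d(u)=\frac{H_{d-1}(u)e^{-u^2/2}}{(2\pi)^{(d+1)/2}}.
\end{equation}
Here $\Phi^+$ is the standard normal tail, $H_d$ is the $d$-th probabilists' Hermite polynomial, and the $\L_d$ are the Lipschitz-Killing curvatures (LKCs), with $\L_0=\chi(S)$ and $\L_D>0$. The formula is used to set significance thresholds in neuroimaging and cosmology, where $\L_1,\dots,\L_D$ must be estimated. For this purpose \citet{TSCP} introduced the \emph{Hermite projection estimator} (HPE)
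\begin{equation}\label{eq:HPE}
\hat\L_d=\frac{(2\pi)^{d/2}}{(d-1)!}\int_{\R}H_{d-1}(u)\,\chi_f^\circ(u)\,du,\qquad \chi_f^\circ=\chi_f-\L_0\Phi^+ .
\end{equation}

\paragraph{Previous work on moments of EC curves}
Let $N_f$ be the number of critical points of $f$. Theorem 2 of \citet{TSCP}, on which their limit theorems rest, states that the HPE is unbiased under the first, and has finite variance under the second, of the additional conditions
\[
\textbf{(G4a)}\ \ \E\big[N_f^{1+\varepsilon}\big]<\infty,\qquad\qquad
\textbf{(G4b)}\ \ \E\big[N_f^{2+\varepsilon}\big]<\infty\qquad\text{for some }\varepsilon>0.
\]
Their Corollary 1 asserts superpolynomial decay of the covariance of the EC curve under \textbf{(G4b)}, as a step towards the conjecture that $\Var[\chi_f(u)]$ decays exponentially. Since the HPE is an Euler integral of $H_d\circ f$, its mean is also closely related to the formula of \citet{BB}. The difficulty lies in the higher moments, and two routes to them are known.

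The first is to verify \textbf{(G4b)}. The second moment of $N_f$ was treated by \citet{EF} and \citet{AzL} for stationary fields and by \citet{DT} for nonstationary ones, but this only gives \textbf{(G4a)}. \citet{GS} proved that $\E[N_f^p]<\infty$, for an integer $p$, if the paths are $\cC^{p+1}$ and the Taylor polynomial of order $p$ is nondegenerate; see also \citet{AL}. This gives \textbf{(G4b)} for $\cC^4$ fields that are nondegenerate up to third order.

The second route is deterministic. The integral of the Betti numbers over all levels is controlled by a $\cC^{D+1}$ norm, or a Sobolev norm of order greater than $D$; see \citet{Yomdin}, \citet{Buh} and, for EC curves, \citet{Perez}. On surfaces two derivatives suffice \citep{PS}. For $D\ge3$, neither route applies under \textbf{(G1)}-\textbf{(G3)}, which provide only two derivatives.

\paragraph{Our results}
Put
\begin{equation}\label{eq:pD}
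p_D=\min_{3\le j\le D}\frac{j(j+3)}{2(j-2)}=
\begin{cases}
\infty,& D\le 2,\\ 9,& D=3,\\ 7,& D=4,\\ 20/3,& D\ge5.
\end{cases}
\end{equation}
Theorem \ref{thm:moments} shows that, under \textbf{(G1)}-\textbf{(G3)} alone, the HPE has a finite moment of every finite order $p\le p_D$. Thus it is unbiased and has finite variance, and even a finite sixth moment, in every dimension. Theorem \ref{thm:sharp} shows that this range is exact. It also shows that \textbf{(G4b)} can fail, so the first route cannot give the result. Theorem \ref{thm:degenerate} identifies the dimensions in which the Hessian may be degenerate. Theorem \ref{thm:variance} proves the variance conjecture with the sharp rate.

\paragraph{Method of proof}
Following \citet{CL}, we bound $\chi_f(u)$ by the total absolute curvature of the level set. Related bounds in terms of the gradient appear in \citet{PS} and \citet{LR}. This reduces the problem to counting the points of a grid of mesh $\delta$ at which $|\nabla f|\le\delta$. The main new step is Lemma \ref{lem:count}, which bounds all moments of this count using only two derivatives. The joint law of the gradient at several nearby points may degenerate, but a pigeonhole argument lets us work only with configurations where it is under control. This argument is in the spirit of the method of refinements of \citet{Christ}.

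Sections \ref{sec:HPE} and \ref{sec:var} state the results. Appendix \ref{app:tools} contains the lemmas and Appendix \ref{app:proofs} the proofs of the theorems.

\section{Moments of the LKC estimators}\label{sec:HPE}

\paragraph{Setting and assumptions}
Throughout, $S$ is a compact $\cC^3$ manifold with corners of dimension $D\ge1$, embedded in some $\R^\nu$ with $\nu>D$. Closed manifolds, manifolds with boundary, rectangles and simplices are included. We write $S_k$ for its $k$-dimensional stratum and $\fr$ for the correlation function of $f$. Derivatives are taken in the charts of a finite atlas.
\begin{enumerate}[leftmargin=1.5cm]
\item[\textbf{(G1)}] $f$ is Gaussian with mean zero and variance one, and $f\in\cC^2(S)$ almost surely.
\item[\textbf{(G2)}] For each $s\in S$, the joint law of all the variables $\partial_df(s)$ and $\partial_d\partial_{d'}f(s)$, $1\le d\le d'\le D$, is nondegenerate.
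\item[\textbf{(G3)}] There are $K,\gamma>0$ such that, for all $d,d'$ and all sufficiently close $s,s'$,
\[
\E\Big[\big(\partial_d\partial_{d'}f(s)-\partial_d\partial_{d'}f(s')\big)^2\Big]\le K\,\big|\log|s-s'|\big|^{-(1+\gamma)} .
\]
\end{enumerate}

Call a level $u$ \emph{regular} if it is not a critical value of any restriction $f|_{S_k}$, the points of $S_0$ being counted as critical. For such $u$ the set $A_f(u)$ is a compact $\cC^2$ manifold with corners. The pairs $(f,u)$ with $u$ regular form an open subset of $\cC^2(S)\times\R$, on which $\chi_f(u)$ is locally constant. Since the variance is constant, $f(s)$ and $\nabla f(s)$ are independent. Hence, as soon as $\nabla f(s)$ is nondegenerate for all $s$, each fixed $u$ is almost surely regular by Bulinskaya's lemma \citep[Lemma 11.2.10]{AT}. So $\chi_f(u)$ is jointly measurable, and almost surely it is defined for almost every $u$.

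\paragraph{The exact range of moments}
The main theorem bounds the integral in \eqref{eq:HPE} without using any cancellation between levels.

\begin{thm}\label{thm:moments}
Assume \textbf{(G1)}-\textbf{(G3)}. For every $a\ge0$ and every finite $p$ with $1\le p\le p_D$,
\begin{equation}\label{eq:main}
\E\bigg[\Big(\int_\R(1+|u|)^a\,|\chi_f^\circ(u)|\,du\Big)^p\bigg]<\infty .
\end{equation}
In particular, for all $d,d'=1,\dots,D$:
\begin{enumerate}
\item[(i)] $\E\big[|\hat\L_d|^p\big]<\infty$ and $\E[\hat\L_d]=\L_d$;
\item[(ii)] the covariances are finite and given by the absolutely convergent integral
\[
\sigma_{dd'}=\Cov\big[\hat\L_d,\hat\L_{d'}\big]=\tfrac{(2\pi)^{(d+d')/2}}{(d-1)!\,(d'-1)!}\iint H_{d-1}(u)H_{d'-1}(v)\,\Cov[\chi_f(u),\chi_f(v)]\,du\,dv .
\]
\end{enumerate}
For $p<p_D$, the bound \eqref{eq:main} holds without \textbf{(G3)}.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $S=[-1,1]^D$.
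\begin{enumerate}
\item[(i)] For each $D\ge3$ there is a field satisfying \textbf{(G1)}-\textbf{(G3)} such that $\E\big[|\hat\L_d|^p\big]=\infty$ for all $p>p_D$ and all $d=1,\dots,D$.
\item[(ii)] For each $D\ge1$ there is a field satisfying \textbf{(G1)}-\textbf{(G3)} but not \textbf{(G4b)}.
\end{enumerate}
\end{thm}

\begin{remark}
The examples explain the formula \eqref{eq:pD}. It takes $j(j+3)/2$ conditions to make the gradient and the Hessian vanish along $j$ directions. So with probability about $\delta^{j(j+3)/2}$ the smooth part of the field is flat to within $\delta$ along a $j$-dimensional ridge. A $\cC^2$ perturbation can then place about $\delta^{-j}$ peaks of height $\delta^2$ on the ridge, and these change the HPE by about $\delta^{2-j}$.
\end{remark}

\begin{remark}
By inclusion-exclusion over closed cells, \eqref{eq:main} extends to finite simplicial or cubical complexes with $\cC^3$ cells, for example to any finite union of voxels.
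\end{remark}

\paragraph{Fields with degenerate Hessian}
Fields with few degrees of freedom, such as multiplier bootstrap fields built from a small sample, violate \textbf{(G2)}. It is therefore natural to consider the weaker condition
\begin{enumerate}[leftmargin=1.5cm]
\item[\textbf{(G2$'$)}] For each $s\in S$, the law of $\nabla f(s)$ is nondegenerate.
\end{enumerate}

\begin{thm}\label{thm:degenerate}
If $D\le5$, then \textbf{(G1)}, \textbf{(G2$'$)} and \textbf{(G3)} imply \eqref{eq:main} for $p=2$, so every $\hat\L_d$ has finite variance. For each $D\ge6$ there is a field on $[-1,1]^D$ that satisfies these three conditions and has $\E\big[\hat\L_1^2\big]=\infty$.
\end{thm}

\paragraph{Repeated observations}
Let $\hat{\bm\L}^{(N)}$ and $\hat{\bm\Sigma}^{(N)}$ be the sample mean and sample covariance of the vectors $(\hat\L_1,\dots,\hat\L_D)$ computed from iid copies $f_1,\dots,f_N$ of $f$. Put $\bm\L=(\L_1,\dots,\L_D)$ and $\bm\Sigma=(\sigma_{dd'})$. Since $p_D>4$, Theorem \ref{thm:moments} and the classical limit theorems for iid vectors give the following.

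\begin{corr}\label{cor:iid}
Assume \textbf{(G1)}-\textbf{(G3)}.
\begin{enumerate}
\item[(i)] $\hat{\bm\L}^{(N)}$ is unbiased and strongly consistent, and $\sqrt N\big(\hat{\bm\L}^{(N)}-\bm\L\big)$ converges in distribution to $N(0,\bm\Sigma)$.
\item[(ii)] Each linear combination of the coordinates with nonzero variance obeys a Berry-Esseen bound of order $N^{-1/2}$, and $\sqrt N\big(\hat{\bm\Sigma}^{(N)}-\bm\Sigma\big)$ is asymptotically normal.
\end{enumerate}
\end{corr}

The consistency theorem for the bootstrapped HPE \citep[Theorem 3]{TSCP} uses \textbf{(G4a)} only to obtain unbiasedness for the multiplier field. That condition can therefore be deleted there as well.

\section{Variance of the EC curve}\label{sec:var}

Under \textbf{(G4b)}, H\"older's inequality and the Borell-TIS inequality give a bound $\Var[\chi_f(u)]\le Ce^{-cu^2}$ with $c$ depending on $\varepsilon$. The next theorem gives the exact order and does not need \textbf{(G4b)}.

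\begin{thm}\label{thm:variance}
Assume \textbf{(G1)}-\textbf{(G3)}.
\begin{enumerate}
\item[(i)] $\Var[\chi_f(u)]$ is bounded on $\R$, and there are $c,C>0$ such that for all large $|u|$,
\[
c\,|u|^{D-1}e^{-u^2/2}\le\Var[\chi_f(u)]\le C\,|u|^{D-1}e^{-u^2/2}.
\]
\item[(ii)] If moreover $\fr(s,s')<1$ for $s\ne s'$, then there is $c>0$ such that
\[
\Var[\chi_f(u)]=\EEC(u)+O\big(e^{-(1+c)u^2/2}\big)\qquad\text{as }u\to+\infty .
\]
\end{enumerate}
\end{thm}

Part (ii) says that at high levels the GKF also computes the variance, with an error smaller than each of its terms. It is the counterpart of the theorem of \citet{TTA} on excursion probabilities.

A centered random element of a separable Hilbert space satisfies the central limit theorem if and only if its norm is square integrable \citep[Chapter 10]{LT}. Part (i) therefore gives a functional CLT for the raw average $\bar\chi^{(N)}=N^{-1}\sum_{n}\chi_{f_n}$.

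\begin{corr}
Assume \textbf{(G1)}-\textbf{(G3)} and let $0\le a\le1$. Then $\sqrt N\big(\bar\chi^{(N)}-\EEC\big)$ converges in distribution to a Gaussian element of $L^2(\R,e^{au^2/2}du)$ if and only if $a<1$.
\end{corr}

\section{Discussion}

Inference with the HPE needs no assumption on the field beyond those under which the GKF is stated. The reason is that a cluster of critical points at mutual distance $\delta$ changes the EC curve only on an interval of levels of length about $\delta^2$. The HPE can thus be much more integrable than $N_f$.

We do not know whether the endpoint $p=p_D$ of Theorem \ref{thm:moments} holds without \textbf{(G3)}. Our examples are nonstationary, and we have not determined the range of moments within the class of stationary fields.

\appendix

\section{Auxiliary results}\label{app:tools}

\subsection{Notation and standard facts}

Constants $c,C>0$ may change from line to line. They may depend on $S$, the law of $f$ and fixed exponents, but not on the level or the scale.

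A \emph{patch} of dimension $k\ge1$ is a $\cC^3$ embedding $\psi:Q\to\overline{S_k}$ of a cube $Q=[0,\ell]^k$, where $\ell\le1$ is a power of $2$, obtained by restricting a chart to a face. Fix finitely many patches such that those of dimension $k$ cover $\overline{S_k}$, for $k=1,\dots,D$. On a patch we write $h=f\circ\psi$. Each of our assumptions passes from $f$ to $h$. Let $\mu_1(x)\le\dots\le\mu_k(x)$ be the singular values of $\nabla^2h(x)$, and put
\[
\|f\|=\max_{\text{patches}}\ \sup_Q\big(|h|+|\nabla h|+\mu_k\big),\qquad M=1+\|f\| .
\]
The field $(\nabla h,\nabla^2h)$ is continuous in $L^2(\P)$. By subdividing the cubes we may assume that its oscillation in $L^2(\P)$ over each $Q$ is at most a small number $\epsilon_0$, chosen in the proof of Lemma \ref{lem:count}. Subdivision does not affect the uniform nondegeneracy given by \textbf{(G2)} or \textbf{(G2$'$)} and compactness.

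We use four known results.
\begin{enumerate}[leftmargin=1.5cm]
\item[\textbf{(F1)}] \emph{Morse's theorem} \citep[Section 9.3]{AT}. Let $A$ be a compact $\cC^2$ manifold with corners. Let $g\in\cC^2(A)$ be a Morse function, meaning that its critical points on the strata are nondegenerate and that at none of them does $dg$ vanish on a limiting tangent space of a higher stratum. For regular $u$, the number $\chi(\{g\ge u\})$ is a sum of terms in $\{0,\pm1\}$, one for each critical point above $u$. Each term depends only on the germ of $g$ at the point, and equals $(-1)^{\dim A-i}$ at an interior point of index $i$.
\item[\textbf{(F2)}] \emph{The Borell-TIS inequality} \citep[Theorem 2.1.1]{AT}. If $R$ is a continuous seminorm on $\cC^2(S)$, then $\E[R(f)]<\infty$ and $\P[R(f)>t]\le Ce^{-ct^2}$ for $t\ge0$, with constants depending only on an upper bound for $\E[R(f)]$. Also $\P[\sup_S|f|\ge t]\le Ce^{-t^2/2+Ct}$.
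\item[\textbf{(F3)}] \emph{The Gaussian correlation inequality} \citep{Royen}. For closed symmetric convex sets $K,K'\subset\cC^2(S)$ we have $\P[f\notin K,\,f\in K']\le\P[f\notin K]\,\P[f\in K']$. This follows from the finite-dimensional statement because such sets, if nonempty, are countable intersections of symmetric slabs.
\item[\textbf{(F4)}] \emph{Gaussian large deviations} \citep[Section 3.4]{DS}. The closed balls of the reproducing kernel Hilbert space $\mathbb H$ of $f$ are compact in $\cC^2(S)$. For closed $F\subset\cC^2(S)$,
\[
\limsup_{u\to\infty}u^{-2}\log\P[f/u\in F]\le-\tfrac12\inf_{g\in F\cap\mathbb H}\|g\|_{\mathbb H}^2 .
\]
\end{enumerate}

\subsection{A curvature bound for the EC}

\begin{lemma}\label{lem:curv}
For every $f\in\cC^2(S)$ and every regular level $u$,
\[
|\chi_f(u)|\le C+C\sum_{\rm patches}\ \int_{Q\cap\{h=u\}}\ \prod_{i=2}^k\Big(1+\frac{\mu_i}{|\nabla h|}\Big)\,d\vol_{k-1},
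\]
where $C$ depends only on $S$ and the patches.
\end{lemma}

\begin{proof}
The strata of $A_f(u)$ are made up of the sets $S_k\cap\{f>u\}$ and $S_k\cap\{f=u\}$. Their unit normal bundles in $\R^\nu$ are $\cC^1$ manifolds of dimension $\nu-1$. By Sard's theorem the height function $\langle v,\cdot\rangle$ is Morse on $A_f(u)$ for almost every unit vector $v$. By \textbf{(F1)}, $|\chi_f(u)|$ is at most its number of critical points. We average over $v$. By the area formula for the Gauss map, the average number of critical points on a stratum $X$ is at most
\[
C\int_X\sup_v|\det{\rm II}_v|\,d\vol ,
\]
where ${\rm II}_v$ is the second fundamental form in the unit normal direction $v$. For $X=S_k\cap\{f>u\}$ this is bounded by a constant.

For $X=S_k\cap\{f=u\}$, work in a patch and let $x(t)$ be a curve in $\{h=u\}$. Then $\langle\nabla h,x''\rangle=-\nabla^2h(x',x')$. If $v$ is a unit normal to $X$, then $d\psi^{\tt T}v=\lambda\nabla h/|\nabla h|$ with $|\lambda|\le C$. Hence
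\[
\langle v,(\psi\circ x)''\rangle=\langle v,\nabla^2\psi(x',x')\rangle-\frac{\lambda}{|\nabla h|}\nabla^2h(x',x').
\]
The first form on the right is bounded. The singular values of the restriction of $\nabla^2h$ to a hyperplane are at most $\mu_2,\dots,\mu_k$, respectively. Therefore $|\det{\rm II}_v|\le C\prod_{i=2}^k(1+\mu_i/|\nabla h|)$.
\end{proof}

\subsection{Grid points with small gradient}

For $p\ge1$ define
\[
\theta_k(p)=\max_{0\le j\le k}\Big\{jp-\frac{j(j+3)}2\Big\}.
\]
This function equals $j(j-1)/2$ at $p=j+1$ for $j=0,\dots,k$. It is affine between these points and has slope $k$ for $p\ge k+1$.

\begin{lemma}\label{lem:count}
Assume \textbf{(G1)} and fix a patch of dimension $k$. Let $m\ge1$, $\delta=2^{-m}$, $L\ge1$, and let $\Gamma$ be the intersection of $Q$ with a translate of $\delta\Z^k$. For $x\in\Gamma$, let $K_x\subset\cC^2(S)$ be closed, symmetric and convex, possibly empty, with $\P[f\notin K_x]\le\alpha$. Put
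\[
Z=\{x\in\Gamma:\ |\nabla h(x)|\le L\delta,\ f\notin K_x\}.
\]
\begin{enumerate}
\item[(i)] Under \textbf{(G2)}, for every real $p\ge1$,
$\ \E\big[|Z|^p\big]\le C\alpha L^{kp}\,m^{p-1}\,\delta^{-\theta_k(p)}$.
\item[(ii)] Under \textbf{(G2$'$)}, if $k\ge2$,
$\ \E\big[|Z|^2\big]\le C\alpha L^{k+1}\,\delta^{1-k}$.
\end{enumerate}
The constants do not depend on $m$, $L$, $\alpha$, $\Gamma$ or the sets $K_x$.
\end{lemma}

\begin{proof}
(i) It suffices to treat $p=j+1$ with $j\in\{0,\dots,k\}$. H\"older's inequality then gives the intermediate values of $p$, and the bound $|Z|\le(2/\delta)^k$ gives $p>k+1$.

\emph{Step 1: admissible tuples.}
By compactness of the Grassmannians there is $\tau=\tau(k)>0$ with the following property. Every proper subspace $W\subset\R^k$ has a complement $W^c$ which is spanned by coordinate vectors and satisfies $\dist(z,W)\ge\tau|z|$ for all $z\in W^c$. Fix such a complement for each $W$.

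An \emph{admissible} tuple $(x_0,\dots,x_j)\in\Gamma^{j+1}$ is built recursively. The point $x_0$ is arbitrary and $W_0=\{0\}$. For $i\ge1$ we require
\[
x_i-x_0\in W_{i-1}^c .
\]
Write $x_i-x_0=r_ie_i$ with $r_i\ge0$ and $e_i$ a unit vector in $W_{i-1}^c$. If $r_i=0$, take for $e_i$ the first coordinate vector in $W^c_{i-1}$. Put $W_i=W_{i-1}+\R e_i$. Thus $\dim W_i=i$ and $\dim W_{i-1}^c=k-i+1$.

\emph{Step 2: $Z$ contains many admissible tuples.}
For a coordinate subspace $V$ of codimension $i$, the grid $\Gamma$ meets at most $(2/\delta)^i$ translates of $V$. The translates that contain fewer than $2^{-k-1}(\delta/2)^i|Z|$ points of $Z$ therefore contain at most $2^{-k-1}|Z|$ points of $Z$ altogether. There are $2^k$ coordinate subspaces. Hence at least half of the points $x_0\in Z$ satisfy
\[
|Z\cap(x_0+V)|\ge c\,\delta^{{\rm codim}\,V}|Z|\qquad\text{for every coordinate subspace }V .
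\]
Starting from such a point, there are at least $c\,\delta^{i-1}|Z|$ choices of $x_i\in Z$ at stage $i$. So the number $T$ of admissible tuples in $Z^{j+1}$ satisfies
\begin{equation}\label{eq:Tlower}
T\ge c\,\delta^{j(j-1)/2}\,|Z|^{j+1}.
\end{equation}

\emph{Step 3: the probability of one tuple.}
Fix an admissible tuple. Let $\pi_i$ be the orthogonal projection onto $W_{i-1}^\perp$, and put
\[
Y_0=\nabla h(x_0),\qquad Y_i=\int_0^1\pi_i\,\nabla^2h(x_0+tr_ie_i)\,e_i\,dt,\quad i=1,\dots,j .
\]
We claim that $Y=(Y_0,\dots,Y_j)$, as a vector in $\R^k\oplus W_0^\perp\oplus\dots\oplus W_{j-1}^\perp$, has covariance bounded below uniformly in the tuple.

Choose an orthonormal basis $v_1,\dots,v_k$ whose first $i$ vectors span $W_i$ for each $i\le j$. Then $e_i=\sum_{l\le i}t_{il}v_l$ with $|t_{il}|\le1$ and $|t_{ii}|\ge\tau$. For a symmetric matrix $A$ with entries $A_{nl}$ in this basis, the coordinates of $\pi_iAe_i$ are
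\[
\sum_{l\le i}t_{il}A_{nl},\qquad n=i,\dots,k .
\]
The entries $A_{nl}$ with $l\le n$ are free coordinates on the symmetric matrices. For fixed $n$, the displayed quantities with $i\le\min(n,j)$ are obtained from $(A_{nl})_{l\le\min(n,j)}$ by a triangular matrix whose inverse is bounded in terms of $k$. So the map $A\mapsto(\pi_iAe_i)_{i\le j}$ has a right inverse bounded in terms of $k$. By \textbf{(G2)}, the vector $Y^*=\big(\nabla h(0),(\pi_i\nabla^2h(0)e_i)_{i\le j}\big)$ has covariance bounded below, uniformly in the tuple and independently of $\epsilon_0$. The distance from $Y$ to $Y^*$ in $L^2(\P)$ is at most $(k+1)\epsilon_0$. The claim follows when $\epsilon_0$ is small.

Consequently $Y$ and its subvectors have uniformly bounded densities. If $|\nabla h(x_i)|\le L\delta$ for all $i$, then $|Y_0|\le L\delta$ and $r_i|Y_i|=|\pi_i(\nabla h(x_i)-\nabla h(x_0))|\le2L\delta$. Applying \textbf{(F3)} with $K=K_{x_0}$, we obtain
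\[
\P[x_0,\dots,x_j\in Z]\le\alpha\,\P\big[\,|\nabla h(x_i)|\le L\delta\text{ for all }i\,\big]\le C\alpha(L\delta)^k\prod_{i\ge1:\,r_i>0}\Big(\frac{L\delta}{r_i}\Big)^{k-i+1}.
\]

\emph{Step 4: summation.}
Sum over $x_j,x_{j-1},\dots,x_0$, in this order. Given the earlier points, $(x_i-x_0)/\delta$ ranges over a copy of $\Z^{k-i+1}$ and has length at most $\sqrt k/\delta$. The sum over $x_i$ thus contributes a factor of at most
\[
1+L^k\sum_{z\in\Z^{k-i+1},\ 0<|z|\le\sqrt k/\delta}|z|^{-(k-i+1)}\le CL^km .
\]
There are at most $(2/\delta)^k$ choices of $x_0$, so $\E[T]\le C\alpha L^{k(j+1)}m^j$. Together with \eqref{eq:Tlower} this proves (i).

(ii) Since the variance is constant, $h(x)$ is uncorrelated with $\nabla h(x)$, while $\Cov[h(x),\partial_e^2h(x)]=-\Var[\partial_eh(x)]\ne0$ for every unit vector $e$. Hence $(\nabla h(x),\partial_e^2h(x))$ is nondegenerate, uniformly in $x$ and $e$ by compactness. Let $x_1=x_0+re$ with $r>0$. As in Step 3, the vector $\big(\nabla h(x_0),\,r^{-1}(\partial_eh(x_1)-\partial_eh(x_0))\big)$ has a uniformly bounded density if $\epsilon_0$ is small. This gives
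\[
\P[x_0,x_1\in Z]\le C\alpha(L\delta)^k\,L\delta/r,\qquad \P[x_0\in Z]\le C\alpha(L\delta)^k .
\]
For $k\ge2$ we have $\sum_{x_1\ne x_0}\delta/|x_1-x_0|\le C\delta^{1-k}$, and (ii) follows.
\end{proof}

\subsection{Summation over scales}

The following is a standard device from real interpolation; compare \citet{HNS}.

\begin{lemma}\label{lem:sum}
Let $\Lambda>1$ and $0<\epsilon<p$. For all nonnegative numbers $X_1,X_2,\dots$,
\[
\Big(\sum_mX_m\Big)^p\le C(p,\epsilon,\Lambda)\sum_m\big(\Lambda^{m\epsilon}X_m^{p-\epsilon}+\Lambda^{-m\epsilon}X_m^{p+\epsilon}\big).
\]
\end{lemma}

\begin{proof}
Denote the sum on the right by $t^p$. We may assume $0<t<\infty$. Then
\[
X_m\le t\,(t/\Lambda^m)^{\epsilon/(p-\epsilon)}\qquad\text{and}\qquad X_m\le t\,(\Lambda^m/t)^{\epsilon/(p+\epsilon)} .
\]
Sum the first bound over $\Lambda^m\ge t$ and the second over $\Lambda^m<t$. Both sums are at most $Ct$.
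\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:moments}}

Statements (i) and (ii) follow from \eqref{eq:main}, Fubini's theorem, \eqref{eq:GKF} and the orthogonality of the Hermite polynomials. We prove \eqref{eq:main}, writing $\|\cdot\|_p$ for the norm of $L^p(\P)$.

\emph{Step 1: reduction to grids.}
For $|u|>M$ we have $|\chi_f^\circ(u)|=|\L_0|\Phi^+(|u|)$. For $|u|\le M$ we use Lemma \ref{lem:curv} and the coarea formula. This gives, almost surely,
\[
\int_\R(1+|u|)^a|\chi_f^\circ(u)|\,du\le CM^{a+1}+CM^a\sum_{\rm patches}\int_{Q\cap\{\nabla h\ne0\}}|\nabla h|^{2-k}\prod_{i=2}^k\big(|\nabla h|+\mu_i\big)\,dx .
\]
By \textbf{(F2)}, $M$ has all moments. If $k\le2$, the integrand is at most $M$. Since $p_k\ge p_D$ for $k\le D$, it remains to treat one patch of dimension $k\ge3$ with $p=p_k$.

The region $|\nabla h|>1/2$ contributes at most $CM^{a+k-1}$. For $m\ge1$ and $\delta=2^{-m}$, the region $\delta/2<|\nabla h|\le\delta$ contributes at most $CJ_m$, where $b=a+k-3$ and
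\[
J_m=M^b\,\delta^{2-k}\int_Q(\delta+\mu_3)^2\,\one\{|\nabla h|\le\delta\}\,dx .
\]
Thus $J_m$ is the average, over the grids $\Gamma=Q\cap(w+\delta\Z^k)$ with $w\in[0,\delta)^k$, of
\begin{equation}\label{eq:gridsum}
\delta^2\sum_{x\in\Gamma:\ |\nabla h(x)|\le\delta}M^b\big(\delta+\mu_3(x)\big)^2 .
\end{equation}
All bounds below are uniform in $w$, so they pass to the average by Minkowski's inequality. We must show that $\sum_mJ_m\in L^p(\P)$.

\emph{Step 2: the error of linearization.}
Put $\kappa=1/(36k)$, $\eta_m=m^{-1/2-\gamma/4}$ and
\[
\Omega_m(x)=\sup_{y\in Q,\ 0<|y-x|\le\delta^\kappa}\frac{|\nabla h(y)-\nabla h(x)-\nabla^2h(x)(y-x)|}{|y-x|}.
\]
We claim that
\begin{equation}\label{eq:Omega}
\E[\Omega_m(x)]\le C\eta_m .
\end{equation}
Since $\Omega_m\le2\|f\|$, we may assume that $m$ is large. Let $q=\max(k+1,4/\gamma)$. For $2^{-l}\le\ell$, the box $Q_l=Q\cap(x+[-2^{-l},2^{-l}]^k)$ has sides of length between $2^{-l}$ and $2^{1-l}$. Apply Morrey's inequality on $Q_l$ to $y\mapsto\nabla h(y)-\nabla^2h(x)y$, and use it for $2^{-l-1}<|y-x|\le2^{-l}$. This yields
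\[
\Omega_m(x)^q\le C\sum_{l\ge\kappa m-1}\frac1{\vol(Q_l)}\int_{Q_l}\big|\nabla^2h(y)-\nabla^2h(x)\big|^q\,dy .
\]
By \textbf{(G3)} and Gaussianity, the $l$-th term has mean at most $Cl^{-q(1+\gamma)/2}$. Hence $\|\Omega_m(x)\|_q\le Cm^{1/q-(1+\gamma)/2}\le C\eta_m$, which proves \eqref{eq:Omega}.

Split the points occurring in \eqref{eq:gridsum} into the set $Z'$ on which $\mu_3\le4\Omega_m+\eta_m$ and the remaining set $Z''$. Split $J_m=J_m'+J_m''$ accordingly.

\emph{Step 3: the set $Z''$ is essentially two-dimensional.}
For $x\in Z''$, let $P_x$ be a plane spanned by orthonormal eigenvectors of $\nabla^2h(x)$ belonging to $\mu_1(x)$ and $\mu_2(x)$. If $y\in Z''$ and $|y-x|\le\delta^\kappa$, then
\[
\mu_3(x)\,\dist(y-x,P_x)\le|\nabla^2h(x)(y-x)|\le2\delta+\Omega_m(x)|y-x| ,
\]
and so $\dist(y-x,P_x)\le2\delta/\eta_m+|y-x|/4$.

Partition $Z''$ into at most $C\delta^{-k\kappa}$ classes of diameter at most $\delta^\kappa$, such that within a class the orthogonal projections onto the planes $P_x$ are within $1/4$ of the projection $\pi$ onto one plane $P$. For $x,y$ in one class we get $\dist(y-x,P)\le2\delta/\eta_m+|y-x|/2$, and hence
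\[
|y-x|\le2|\pi(y-x)|+4\delta/\eta_m .
\]
So at most $C\eta_m^{-k}$ points of the class project into any square of side $\delta$ in $P$, and $C\delta^{-2}$ such squares cover $\pi(Q)$. We obtain the deterministic bound
\[
\delta^2|Z''|\le C\delta^{-k\kappa}\eta_m^{-k}\le C\delta^{-2k\kappa}=C\delta^{-1/18}.
\]
On the other hand $\E|Z''|\le C$, because $\nabla h(x)$ has a bounded density. Therefore $\E\big[(\delta^2|Z''|)^{18}\big]\le C\delta^{2-17/18}\le C\delta$. The contribution of $Z''$ to \eqref{eq:gridsum} is at most $M^{b+2}\delta^2|Z''|$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:thin}
\sum_m\|J_m''\|_9\le C\sum_m2^{-m/18}<\infty .
\end{equation}
This suffices, as $p\le9$.

\emph{Step 4: the set $Z'$.}
The quantity $R_x=\|f\|+\Omega_m(x)/\eta_m$ is a continuous seminorm of $f$. By \eqref{eq:Omega} and \textbf{(F2)}, $\P[R_x>l-1]\le Ce^{-cl^2}$ for all integers $l\ge0$, uniformly in $x$ and $m$. Since $\delta\le C\eta_m$, for $x\in Z'$ we have
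\[
M^b(\delta+\mu_3(x))^2\le C\eta_m^2(1+R_x)^{b+2}\le C\eta_m^2\sum_{l\ge0}(2+l)^{b+2}\,\one\{R_x>l-1\}.
\]
Let $Z_l=\{x\in\Gamma:|\nabla h(x)|\le\delta,\ R_x>l-1\}$. Then for every $q\ge1$,
\begin{equation}\label{eq:layers}
\|J_m'\|_q\le C\eta_m^2\,\delta^2\sum_{l\ge0}(2+l)^{b+2}\,\sup_w\big\||Z_l|\big\|_q .
\end{equation}
Lemma \ref{lem:count}(i) applies to $Z_l$ with $L=1$, $K_x=\{R_x\le l-1\}$ and $\alpha=Ce^{-cl^2}$. Thus
\begin{equation}\label{eq:thick}
\E\big[(J_m')^q\big]\le C\eta_m^{2q}\,m^{q-1}\,\delta^{2q-\theta_k(q)}\le Cm^{-1-\gamma/2}\,\delta^{2q-\theta_k(q)} .
\end{equation}

\emph{Step 5: conclusion.}
We have
\[
2q-\theta_k(q)=\min_{0\le j\le k}\Big\{\frac{j(j+3)}2-(j-2)q\Big\}.
\]
This is positive for $1\le q<p_k$. At $q=p_k$ the term with $j=j_*:=\min(k,5)$ vanishes and all other terms are positive. Hence $2q-\theta_k(q)=(j_*-2)(p-q)$ for $q$ near $p=p_k$. Put $\Lambda=2^{j_*-2}$. For small $\epsilon>0$, \eqref{eq:thick} gives
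\[
\E\big[(J_m')^{p\pm\epsilon}\big]\le Cm^{-1-\gamma/2}\Lambda^{\pm m\epsilon}.
\]
By Lemma \ref{lem:sum}, $\E\big[(\sum_mJ_m')^p\big]\le C\sum_mm^{-1-\gamma/2}<\infty$. With \eqref{eq:thin} this proves \eqref{eq:main}.

Without \textbf{(G3)}, take $\eta_m=1$. Then \eqref{eq:Omega} is trivial, and \eqref{eq:thin} and the first inequality in \eqref{eq:thick} still hold. For $q<p_k$ the norms $\|J_m'\|_q$ decay geometrically, and Minkowski's inequality finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix $1\le j\le D$. Write $x=(y,z)\in\R^j\times\R^{D-j}$, $\bar x=(1,x)$ and $\bar y=(1,y)$. If $j=D$, everything involving $z$ is omitted. We construct a field satisfying \textbf{(G1)}-\textbf{(G3)} and a sequence $\delta_n\to0$ such that, for all $p\ge1$ and $d=1,\dots,D$,
\begin{equation}\label{eq:lower}
\E\big[|\hat\L_d|^p\big]\ge\delta_n^{\,j(j+3)/2-(j-2)p+o(1)},\qquad
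\E\big[N_f^p\big]\ge\delta_n^{\,j(j+3)/2-jp+o(1)}
\end{equation}
as $n\to\infty$. Part (i) follows by taking $j=\min(D,5)$, and part (ii) by taking $j=1$.

\emph{Step 1: the field.}
Let $G$ be a $(D+1)\times(D+1)$ matrix of iid standard normal variables, and put
\[
f_0(x)=\frac{\bar x^{\tt T}G\bar x}{1+|x|^2}.
\]
This field has variance one. Its numerator is a nondegenerate Gaussian polynomial of degree at most two, so $(f_0,\nabla f_0,\nabla^2f_0)$ is nondegenerate at every point.

By \citet[Lemma 8.2]{Milnor} and rescaling, there is a smooth function $\beta$ with compact support in the open unit ball of $\R^j$ such that $Y\mapsto Y_1+\beta(Y)$ has exactly two critical points. Both are nondegenerate. One is a local maximum, and the other has index $j-1$ and a smaller value. Let $\zeta(z)$ be a smooth cutoff, equal to $1$ for $|z|\le1/4$ and supported in $|z|<1/2$.

For $n\ge n_0$, with $n_0$ large, put $\delta_n=2^{-n^2}$ and $\varepsilon_n=2^{-n}\delta_n$. Let $\mathcal W_n$ be a maximal $3\delta_n$-separated subset of the ball in $\R^j$ with center $(2^{-n},0,\dots,0)$ and radius $2^{-n-3}$. Then $\varepsilon_n=\delta_n^{1+o(1)}$ and $|\mathcal W_n|=\delta_n^{-j+o(1)}$. The functions
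\[
b_n(y,z)=\varepsilon_n\delta_n\,\zeta(z)\sum_{w\in\mathcal W_n}\beta\Big(\frac{y-w}{\delta_n}\Big)
\]
have disjoint supports, and $b=\sum_nb_n$ satisfies $|b|\le1/2$. With iid standard normal variables $\xi_n$, independent of $G$, define
\begin{equation}\label{eq:example}
f=\sqrt{1-b^2}\,f_0+\sum_n\xi_nb_n .
\end{equation}

This field has variance one, and $\|b_n\|_{\cC^2}\le C2^{-n}$ gives \textbf{(G1)}. Multiplication by $\sqrt{1-b^2}$ acts invertibly on second order Taylor polynomials, and adding an independent field preserves nondegeneracy. So \textbf{(G2)} holds. If $|x-x'|=2^{-t}$ with $t\ge1$, then splitting the sum at $n=\sqrt{t/2}$ gives
\[
\sum_n\big|\nabla^2b_n(x)-\nabla^2b_n(x')\big|\le C\sum_n2^{-n}\min\big(1,2^{n^2-t}\big)\le C2^{-\sqrt{t/2}} .
\]
Hence \textbf{(G3)} holds, for every $\gamma>0$.

\emph{Step 2: a flat ridge.}
Fix $\lambda_0$ larger than all zeros of $H_0,\dots,H_{D-1}$. Consider the map
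\[
(\lambda,\tilde q,T,B)\ \longmapsto\ \lambda(1+|x|^2)+\tilde q(y)-(z-T\bar y)^{\tt T}B\,(z-T\bar y).
\]
Here $\tilde q$ ranges over the $j(j+3)/2$-dimensional space of polynomials in $y$ of degree at most two with $\tilde q(0)=0$, $T$ is a $(D-j)\times(j+1)$ matrix, and $B$ is symmetric. The derivative of this map at $(\lambda_0,0,0,I)$ is
\[
(\dot\lambda,\dot q,\dot T,\dot B)\mapsto\dot\lambda(1+|x|^2)+\dot q(y)+2z^{\tt T}\dot T\bar y-z^{\tt T}\dot Bz ,
\]
which is an isomorphism onto the polynomials in $x$ of degree at most two. So the map is a local diffeomorphism there.

Fix a small $\epsilon_1>0$, independent of $n$. Let $f'$ be obtained from $f$ by replacing $\xi_n$ with an independent copy $\xi_n'$. Let $\mathcal E_n$ be the event that $|\xi_n-1|\le\epsilon_1$, $|\xi_n'|\le\epsilon_1$ and
\[
f_0(x)=\lambda+\frac{\varepsilon_nq(y)-(z-T\bar y)^{\tt T}B\,(z-T\bar y)}{1+|x|^2}
\]
for some $(\lambda,q,T,B)$ within $\epsilon_1$ of $(\lambda_0,y_1,0,I)$. By the change of variables above,
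\begin{equation}\label{eq:probE}
\P[\mathcal E_n]\ge c\,\varepsilon_n^{j(j+3)/2}.
\end{equation}

\emph{Step 3: the critical points on $\mathcal E_n$.}
Let $n$ be large. The fields $f$ and $f'$ differ only on compact subsets of the interiors of the disjoint tubes $U_w=\{|y-w|\le\delta_n,\ |z|\le1/2\}$, $w\in\mathcal W_n$. Put $t=z-T\bar y$. On $U_w$ we have $|\langle t,z\rangle|\le1/2$, and so
\[
\Big\langle t,\nabla_z\frac{t^{\tt T}Bt}{1+|x|^2}\Big\rangle=\frac{2\,t^{\tt T}Bt}{1+|x|^2}\Big(1-\frac{\langle t,z\rangle}{1+|x|^2}\Big)\ge c|t|^2 .
\]
All other terms of $f$ and $f'$ have $z$-gradient $O(\varepsilon_n)$ on $U_w$. Hence every critical point of $f$ or $f'$ in $U_w$ satisfies $|t|\le C\varepsilon_n\le\sqrt{\varepsilon_n\delta_n}$.

Introduce affine coordinates $(Y,V)$ by $y=w+\delta_nY$ and $t=\sqrt{\varepsilon_n\delta_n}\,V$. These critical points then lie in the set $\{|Y|\le1,\ |V|\le1\}$. On this set $\zeta=1$ and $|x|\le C\epsilon_1+o(1)$. Moreover $x-(w,T\bar w)=\delta_n(Y,\,T'Y+2^{-n/2}V)$, where $T'$ consists of the last $j$ columns of $T$. By Taylor's formula,
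\begin{align*}
\frac{f-f_0(w,T\bar w)}{\varepsilon_n\delta_n}&=Y_1+\beta(Y)-|V|^2+O(\epsilon_1)+o(1),\\
\frac{f'-f_0(w,T\bar w)}{\varepsilon_n\delta_n}&=Y_1-|V|^2+O(\epsilon_1)+o(1),
\end{align*}
in the $\cC^2$ norm with respect to $(Y,V)$, uniformly in $w$. The factor $\sqrt{1-b^2}$ contributes only $O(\varepsilon_n\delta_n)$ to the error.

Nondegenerate critical points are stable under $\cC^2$-small perturbations. So for small $\epsilon_1$ and large $n$, the field $f'$ has no critical point in $U_w$, while $f$ has exactly two. These are nondegenerate, of indices $D$ and $D-1$. Their values $v_w^+$ and $v_w^-$ are close to $\lambda_0$ and satisfy $v_w^+-v_w^-\ge c\,\varepsilon_n\delta_n$.

\emph{Step 4: conclusion.}
Let $u$ be regular for both $f$ and $f'$. Adding the same small generic linear function to both makes them Morse functions on $S$. It changes neither their ECs at $u$ nor the number and indices of the critical points above $u$ in the tubes. In \textbf{(F1)} the terms from outside the tubes agree, so on $\mathcal E_n$
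\[
\chi_f(u)-\chi_{f'}(u)=\sum_{w\in\mathcal W_n}\one\{v_w^-<u<v_w^+\}.
\]
Since $H_{d-1}\ge c$ near $\lambda_0$, almost surely on $\mathcal E_n$ we have
\[
\hat\L_d(f)-\hat\L_d(f')\ge c\,\varepsilon_n\delta_n|\mathcal W_n|=\delta_n^{2-j+o(1)},\qquad N_f\ge|\mathcal W_n|=\delta_n^{-j+o(1)} .
\]
As $f$ and $f'$ have the same law, $\E\big[|\hat\L_d(f)-\hat\L_d(f')|^p\big]\le2^p\,\E\big[|\hat\L_d|^p\big]$. Now \eqref{eq:probE} gives \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:degenerate}}

Let $D\le5$. Up to and including \eqref{eq:layers}, the proof of Theorem \ref{thm:moments} uses only \textbf{(G1)}, \textbf{(G2$'$)} and \textbf{(G3)}. Inserting Lemma \ref{lem:count}(ii) into \eqref{eq:layers} gives, for $3\le k\le5$,
\[
\|J_m'\|_2\le C\eta_m^2\,\delta^{(5-k)/2}\le Cm^{-1-\gamma/2}.
\]
This is summable, and with \eqref{eq:thin} it proves \eqref{eq:main} for $p=2$.

Let $D\ge6$. Use the field \eqref{eq:example} with $j=D$, but with $f_0(x)=\langle\omega,\bar x\rangle/|\bar x|$, where $\omega$ is standard normal in $\R^{D+1}$. Now $(f_0,\nabla f_0)$ is nondegenerate, so \textbf{(G1)}, \textbf{(G2$'$)} and \textbf{(G3)} hold as before. In the definition of $\mathcal E_n$, replace the condition on $f_0$ by $|\omega/\varepsilon_n-(0,1,0,\dots,0)|\le\epsilon_1$. Then $\P[\mathcal E_n]\ge c\,\varepsilon_n^{D+1}$. The two expansions in Step 3 of the previous proof remain valid, without the variable $V$. Since $H_0=1$, the location of the critical values plays no role for $d=1$, and Step 4 gives
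\[
\E\big[\hat\L_1^2\big]\ge\delta_n^{\,D+1+2(2-D)+o(1)}=\delta_n^{\,5-D+o(1)} .
\]
The right side tends to infinity. \qed

\subsection{Proof of Theorem \ref{thm:variance}}

Put $X_u=\chi_f(u)-\L_0\one\{u<0\}$. We first bound a moment of order greater than two at a fixed level.

\begin{lemma}\label{lem:level}
Assume \textbf{(G1)} and \textbf{(G2)}. For all $u\in\R$ and $L\ge1$,
\[
\E\big[|X_u|^{9/4}\,\one\{M\le L\}\big]\le CL^Ce^{-u^2/2+C|u|}.
\]
\end{lemma}

\begin{proof}
Suppose that $u$ is regular and $M\le L$. Since $X_u=0$ when $\sup|f|<|u|$, Lemma \ref{lem:curv} gives
\[
|X_u|\le C\,\one\{\sup|f|\ge|u|\}+C\sum_{\rm patches}\int_{Q\cap\{h=u\}}\Big(\frac L{|\nabla h|}\Big)^{k-1}d\vol_{k-1}.
\]
The first term is handled by \textbf{(F2)}. Fix a patch and put $c_0=\ell/(4k)$. For $x\in Q\cap\{h=u\}$, choose $\delta=2^{-m}$ with
\[
\delta\le c_0|\nabla h(x)|/L^2<2\delta .
\]
Then $\delta\le\ell/(4kL)$. Let $Q'\subset Q$ be a dyadic cube of side $\delta$ containing $x$. On $Q'$ we have
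\[
|\nabla h-\nabla h(x)|\le L\sqrt k\,\delta\le|\nabla h(x)|/(4\sqrt k).
\]
So one partial derivative of $h$ has constant sign on $Q'$ and is comparable to $|\nabla h|$ there. Hence $Q'\cap\{h=u\}$ is a graph with bounded slope over a subset of a face of $Q'$, and has measure at most $C\delta^{k-1}$. Also $L/|\nabla h|\le1/\delta$ on $Q'$. Thus $Q'$ contributes at most $C$ to the integral.

With $L_1=4\sqrt kL^2/c_0$, the lowest corner of $Q'$ belongs to
\[
Z_m=\big\{z\in Q\cap\delta\Z^k:\ |\nabla h(z)|\le L_1\delta,\ \ |h(z)-u|\le\min(1/2,\,L_1\delta^2)\big\}.
\]
The integral is therefore at most $C\sum_{m\ge1}|Z_m|$. Put $\alpha=Ce^{-u^2/2+|u|}$. Independence of $h(z)$ and $\nabla h(z)$ gives $\E|Z_m|\le C\alpha L^C\delta^2$. Next apply Lemma \ref{lem:count}(i) with $L_1$ in place of $L$ and $K_z=\{|h(z)|\le|u|-1\}$. Since $\theta_k(3)=1$, it gives $\E\big[|Z_m|^3\big]\le C\alpha L^Cm^2\delta^{-1}$. By H\"older's inequality,
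\[
\E\big[|Z_m|^{9/4}\big]\le\big(\E|Z_m|\big)^{3/8}\big(\E\big[|Z_m|^3\big]\big)^{5/8}\le C\alpha L^Cm^{5/4}\delta^{1/8}.
\]
Minkowski's inequality completes the proof.
\end{proof}

\emph{Step 1: rare events.}
Let $\mathcal B$ be any event and $0<\epsilon<1$. Split according to $L-1<M\le L$ for integers $L\ge1$. By \textbf{(F2)},
\[
\P[\mathcal B,\,M>L-1]\le C\,\P[\mathcal B]^{1-\epsilon}e^{-c\epsilon L^2}.
\]
H\"older's inequality with exponents $9/8$ and $9$, Lemma \ref{lem:level} and summation over $L$ give
\begin{equation}\label{eq:rare}
\E\big[X_u^2\,\one_{\mathcal B}\big]\le C_\epsilon\,e^{-4u^2/9+C|u|}\ \P[\mathcal B]^{(1-\epsilon)/9}.
\end{equation}
Taking for $\mathcal B$ the whole space shows that $\Var[\chi_f(u)]$ is bounded.

\emph{Step 2: the shape of a high excursion.}
Let
\[
\mathcal K=\{g\in\mathbb H:\ \|g\|_{\mathbb H}\le1,\ \max_Sg\ge1\}.
\]
This set is compact in $\cC^2(S)$. Since $g(s)=\langle g,\fr(s,\cdot)\rangle_{\mathbb H}$ and $\|\fr(s,\cdot)\|_{\mathbb H}=1$, it consists exactly of the functions $\fr(s,\cdot)$, $s\in S$.

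Fix $s$. If $\fr(s,t)=1$, then $\fr(s,\cdot)=\fr(t,\cdot)$. In any chart this function has gradient zero and Hessian $-\Cov[\nabla f(t)]<0$ at $t$. So there are only finitely many such points $t$, say $n(s)$. Choose disjoint compact neighborhoods of them in $S$, each convex in a corner chart, on which the Hessian of $\fr(s,\cdot)$ is negative definite. Every $g$ that is close enough to $\fr(s,\cdot)$ in $\cC^2(S)$ is concave on each of these neighborhoods and less than $1$ outside their interiors.

Cover $\mathcal K$ by finitely many open sets of such functions $g$. Let $\mathcal U$ be their union and $n_*$ the largest of the corresponding numbers $n(s)$. For $g\in\mathcal U$, the set $\{g\ge1\}$ is a disjoint union of at most $n_*$ compact sets that are convex in charts. Under the hypothesis of part (ii), $n_*=1$.

The set $F=\{g\in\cC^2(S):\max_Sg\ge1\}\setminus\mathcal U$ is closed and misses the unit ball of $\mathbb H$. As balls of $\mathbb H$ are compact, $\inf_{F\cap\mathbb H}\|g\|_{\mathbb H}>1$. Let $\mathcal B_u=\{f/u\in F\}$. By \textbf{(F4)} and symmetry, $\P[\mathcal B_u]\le e^{-(1+c')u^2/2}$ for some $c'>0$ and all large $|u|$. Choose $\epsilon$ in \eqref{eq:rare} such that $(1-\epsilon)(1+c')>1$. Then for some $c>0$,
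\begin{equation}\label{eq:bad}
\E\big[(1+X_u^2)\,\one_{\mathcal B_u}\big]=O\big(e^{-(1+c)u^2/2}\big)\qquad\text{as }|u|\to\infty .
\end{equation}

\emph{Step 3: positive levels.}
Let $I_u=\one\{\max_Sf/u\ge1\}$. For $u>0$, outside $\mathcal B_u$ we have
\[
I_u\le X_u\le n_*I_u .
\]
By \eqref{eq:bad} and \eqref{eq:GKF}, as $u\to+\infty$,
\begin{equation}\label{eq:order}
\E[X_u^2]\asymp\E[I_u]\asymp\EEC(u)\asymp u^{D-1}e^{-u^2/2}.
\end{equation}
For both signs of $u$, \eqref{eq:GKF} gives $(\E[X_u])^2=O(u^{2D}e^{-u^2})$, which is negligible. This proves (i) for positive levels. If $n_*=1$, then $X_u^2=X_u$ outside $\mathcal B_u$, and \eqref{eq:bad} gives (ii).

\emph{Step 4: negative levels.}
Let $u<0$ be regular and put $g=f/u$. The Euler characteristic with compact supports, $\chi_c$, is additive, so $X_u=-\chi_c(\{g>1\})$. Outside $\mathcal B_u$, cutting $\{g>1\}$ along the faces of the corner charts decomposes it into at most $2^Dn_*$ relatively open convex sets. Such a set of dimension $i$ has $\chi_c=(-1)^i$. Hence $|X_u|\le2^Dn_*I_u$ outside $\mathcal B_u$. Since $\E[I_u]=\E[I_{|u|}]$, the upper bound in (i) follows from \eqref{eq:bad} and \eqref{eq:order}.

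If in addition $I_u=1$ and $g<1$ on $\partial S$, then there is at least one of these convex sets and all have dimension $D$. In that case $|X_u|\ge1$. Therefore
\[
\E[X_u^2]\ge\E[I_u]-\P\Big[\sup_{\partial S}f\ge|u|\Big]-\P[\mathcal B_u].
\]
The boundary $\partial S$ is covered by finitely many points and patches of dimension at most $D-1$. Applying \eqref{eq:order} to the field $h$ on each of these patches shows that the middle term is $O(|u|^{D-2}e^{-u^2/2})$. This gives the lower bound in (i). \qed

\end{document}
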